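\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand\R{\mathbb{R}}
\newcommand\vj{\mathbf{1}}

\begin{document}

\title[Fractional triangle decompositions]{A short proof that dense 3-partite graphs have fractional triangle decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bowditch and Dukes on fractional triangle decompositions of dense locally balanced 3-partite graphs. It consists of one averaging identity and one extremal choice, and it works with $0.9$ in place of their degree threshold $0.96$. The same argument applies to larger cliques.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

\subsection{Decompositions}

A $K_k$-\emph{decomposition} of a graph $G$ is a set of $k$-cliques of $G$ covering each edge exactly once. In a \emph{fractional} $K_k$-\emph{decomposition}, the $k$-cliques receive nonnegative real weights, and the weights over each edge add up to $1$. For graphs of large minimum degree, Barber, K\"uhn, Lo and Osthus \cite{BKLO} showed how to pass from fractional decompositions to exact ones. Dross \cite{Dross} proved that an $n$-vertex graph of minimum degree at least $0.9n$ has a fractional $K_3$-decomposition. Delcourt and Postle \cite{DP} recently lowered this to $3n/4$ in their proof of Nash-Williams' conjecture.

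\subsection{The partite setting}

A $k$-partite graph is \emph{locally balanced} if, for each vertex, the numbers of its neighbors in the other $k-1$ parts are all equal. This is necessary for a fractional $K_k$-decomposition. Consider the infimum of those $\tau$ for which every locally balanced $k$-partite graph $G$ with parts of size $n$ and $\delta(G)\ge \tau(k-1)n$ has a fractional $K_k$-decomposition, and let $\tau_F(k)$ be its upper limit as $n\to\infty$. Our subject is the following theorem.

\begin{thm}[Bowditch and Dukes \cite{BD}]
\label{bd}
The threshold $\tau_F(3)$ is less than $0.96$. In particular, if $n$ is large and $G$ is a locally balanced 3-partite graph on $3n$ vertices with $\delta(G)/2n\ge 0.96$, then $G$ has a fractional $K_3$-decomposition.
\end{thm}

The proof in \cite{BD} inverts a matrix attached to $K_{n,n,n}$ inside a Bose--Mesner algebra, and then treats $G$ as a perturbation. Three later proofs give better constants. Yu and Feng \cite{YF} reach $0.92$ by summing an infinite series of signed corrections, which they control through estimates on three norms. He and Cheng \cite{HC} reach $0.8$ using Farkas' lemma, duality for minimum-weight perfect matchings, and a routing scheme with congestion bounds. Allsop, Bowtell, Lesgourgues and Petrova \cite{ABLP} reach $0.769$ using Farkas' lemma, a flow argument and discharging.

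The aim here is a simpler proof rather than a record constant. We use no duality, matchings, flows, eigenvalues or series. The only outside fact needed is that a continuous function on a simplex attains its minimum. Our main result is stated in terms of the number of triangles on an edge, a type of hypothesis suggested in \cite{BD}.

\begin{thm}
\label{main}
Let $n\ge1$ and let $G$ be a locally balanced subgraph of $K_{n,n,n}$. If every edge of $G$ lies in at least $4n/5$ triangles of $G$, then $G$ has a fractional $K_3$-decomposition.
\end{thm}

Theorem~\ref{bd} follows, whether or not one reads it as requiring parts of equal size.

\begin{cor}
\label{degree}
A locally balanced 3-partite graph $G$ on $3n$ vertices has a fractional $K_3$-decomposition if either
\begin{itemize}
\item[(a)] its parts have equal size and $\delta(G)/2n\ge 0.9$, or
\item[(b)] its parts have arbitrary sizes and $\delta(G)/2n\ge 0.95$.
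\end{itemize}
In particular, $\tau_F(3)\le 0.9$.
\end{cor}

Here is the idea. It is enough to give all edges the same positive load, whatever that load may be. So we choose a weighting of the triangles whose edge loads are as even as possible, and try to raise every edge to a common level. In $K_{n,n,n}$ an explicit formula does this exactly. Since the level is ours to choose, the formula can be made nonnegative. In $G$ some triangles are missing, but too few to prevent an improvement.

The plan of solving the problem in $K_{n,n,n}$ and regarding missing triangles as an error comes from \cite{BD}. The closest earlier argument is that of Yu and Feng. Our formula (\ref{g-def}) differs from their inversion formula \cite[Section 2.2]{YF} only by an additive constant, and they too use the fact that a missing triangle has at most two edges in $G$. Targets close to a constant are also met with nonnegative weights in \cite{DLP}, following an idea of Montgomery \cite{Mont2}. What we add is to let the common load float and to minimize the spread of the loads. Then weight is only ever added, so there is no accumulated correction to compare with an initial weighting, and a single step replaces the series.

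\subsection{Latin squares}

The filled cells of a partial latin square of order $n$ can be viewed as edge-disjoint triangles in $K_{n,n,n}$. Deleting their edges leaves a locally balanced graph, whose $K_3$-decompositions are the completions of the square. If no row, column or symbol is used more than $cn$ times, this graph has minimum degree at least $2(1-c)n$. The next theorem is not needed for our main result, but it makes the link with fractional decompositions.

\begin{thm}[{\cite[Corollary 1.6]{BKLOT}}]
\label{exact}
For each $\epsilon>0$ and all sufficiently large $n$, every locally balanced spanning subgraph $G$ of $K_{n,n,n}$ with $\delta(G)/2n\ge\tau_F(3)+\epsilon$ has a $K_3$-decomposition.
\end{thm}

By Corollary~\ref{degree}, then, a completion exists when $c<0.1$ is fixed and $n$ is large. This includes the range $c\le0.04$ of \cite{BD}. The range $c\le 0.231$ is obtained in \cite{ABLP}, and Daykin and H\"aggkvist \cite{DH} conjectured that $c=1/4$ suffices.

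\subsection{Organization of the paper}

Section~\ref{sec-sys} contains the averaging identity, and Section~\ref{sec-pf} proves Theorem~\ref{main} and Corollary~\ref{degree}. These two sections form the entire proof of Theorem~\ref{bd}. Larger cliques are treated in Section~\ref{sec-cliques}, and Section~\ref{sec-discuss} has two closing remarks.

\section{The linear system}
\label{sec-sys}

Write $K=K_{n,n,n}$, with parts $X,Y,Z$. For a subgraph $G$ of $K$, let $T(G)$ be its set of triangles and let $\vj_G:E(K)\to\{0,1\}$ be the indicator of its edges. A weighting $f:T(G)\to\R$ puts the \emph{load}
$$Wf(e)=\sum_{t\in T(G),\ t\supset e} f(t)$$
on each edge $e$ of $K$. Edges outside $G$ have load zero. We seek $f\ge0$ with $Wf=\vj_G$.

Call a function $r:E(K)\to\R$ \emph{locally balanced} if, at each vertex $v$, the mean of $r$ over the $n$ edges from $v$ to another part is the same for both other parts. Denote this mean by $\bar r(v)$. The condition is linear and holds for the indicator of a triangle, so it holds for every $Wf$. It holds for $\vj_G$ when $G$ is locally balanced.

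For such an $r$, the means of $\bar r$ over $X$ and over $Y$ agree, since both equal the mean of $r$ over the edges between $X$ and $Y$. The same goes for $Y$ and $Z$. So $\bar r$ has one mean $\mu$ on all three parts.

\begin{lemma}
\label{formula}
Let $r$ be locally balanced, with $0\le r\le s$. Define $g$ on $T(K)$ by
\begin{equation}
\label{g-def}
g(xyz)=\frac1n\Bigl(r(xy)+r(yz)+r(zx)+3s-\bar r(x)-\bar r(y)-\bar r(z)\Bigr).
\end{equation}
Then, for every edge $e$ and every triangle $xyz$ of $K$,
\begin{gather}
\label{g-sum}
\sum_{t\in T(K),\ t\supset e} g(t)=r(e)+3s-\mu,\\
\label{g-bound}
0\le n\,g(xyz)-\bigl(r(xy)+r(yz)+r(zx)\bigr)\le 3s.
\end{gather}
\end{lemma}

\begin{proof}
By symmetry, take $e=xy$ with $x\in X$ and $y\in Y$. Summing (\ref{g-def}) over $z\in Z$ gives
$$r(xy)+\bar r(y)+\bar r(x)+3s-\bar r(x)-\bar r(y)-\mu,$$
which is (\ref{g-sum}). The bounds (\ref{g-bound}) hold because $0\le\bar r\le s$.
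\end{proof}

\section{Proof of the main result}
\label{sec-pf}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $G$ has an edge, and hence a triangle. The \emph{spread} of a weighting of $T(G)$ is its largest load minus its smallest load, both taken over $E(G)$. Among the nonnegative weightings of total weight $1$, choose $f$ with the least spread $s$. Let $M>0$ be its largest load. If $s=0$, then $f/M$ is a fractional $K_3$-decomposition. So suppose that $s>0$.

The shortfall $r=M\vj_G-Wf$ is locally balanced, satisfies $0\le r\le s$, and vanishes outside $G$. Take $g$ from Lemma~\ref{formula}. By (\ref{g-bound}), we have $g\ge0$. A triangle $t\in T(K)\setminus T(G)$ has an edge on which $r$ vanishes, so (\ref{g-bound}) also gives $g(t)\le 5s/n$ for such $t$.

Put $f'(t)=f(t)+g(t)$ for $t\in T(G)$. By (\ref{g-sum}), each edge $e$ of $G$ now has load
\begin{equation}
\label{new-load}
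Wf'(e)=M+3s-\mu-\sum_{t\in T(K)\setminus T(G),\ t\supset e} g(t).
\end{equation}
The last sum has at most $n/5$ terms, each in $[0,5s/n]$, so it lies in $[0,s]$. Hence $f'$ has spread at most $s$.

Finally, an edge of $G$ with smallest load under $f$ has shortfall $s>0$. It lies in some triangle of $G$, and $g$ is positive on that triangle by (\ref{g-bound}). So $f'$ has total weight greater than $1$. Dividing $f'$ by its total weight gives a nonnegative weighting of total weight $1$ and spread less than $s$. This contradicts the choice of $f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{degree}]
Let $X$ be a largest part and put $N=|X|$. We claim that every vertex has at least $0.9N$ neighbors in each other part. In case (a), this is immediate from local balance. In case (b), every vertex has at least $0.95n$ neighbors in each other part. Local balance at the vertices of $Y$, together with $|Y|+|Z|\le2n$, gives
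$$0.95nN\le e(X,Y)=e(Y,Z)\le |Y||Z|\le n^2.$$
Thus $0.95n\ge0.95^2N>0.9N$, as claimed.

It follows that the ends of any edge have at least $0.9N+0.9N-N=4N/5$ common neighbors. Regard $G$ as a subgraph of $K_{N,N,N}$ and apply Theorem~\ref{main}.
\end{proof}

\section{Larger cliques}
\label{sec-cliques}

Only the formula for $g$ has to change for cliques of order $k$.

\begin{thm}
\label{cliques}
For every $k\ge3$,
$$\tau_F(k)\le 1-c_k,\quad\text{where}\quad c_k=\frac{4}{(k+1)(k-2)^2(3k+1)}.$$
\end{thm}

\begin{proof}
Let $K$ now be the complete $k$-partite graph with parts of size $n$. Let $G$ be a locally balanced spanning subgraph with $\delta(G)\ge(1-c_k)(k-1)n$, so that each vertex misses at most $c_kn$ vertices of each other part. Extend an edge $e$ of $G$ to a uniformly random $k$-clique of $K$. Each of the other $\binom k2-1$ edges of this clique is absent from $G$ with probability at most $c_k$. So, with
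$$b=\binom k2-1+k(k-2)=\frac{(k-2)(3k+1)}2,$$
at most $\bigl(\binom k2-1\bigr)c_kn^{k-2}=n^{k-2}/b$ of the $n^{k-2}$ cliques of $K$ through $e$ are missing from $G$. In particular, $e$ lies in a $k$-clique of $G$.

Define $f,s,M,r,\bar r,\mu$ as in Sections~\ref{sec-sys} and~\ref{sec-pf}, with $k$-cliques in place of triangles, and suppose that $s>0$. For each $k$-clique $Q$ of $K$, put
$$g(Q)=n^{2-k}\Biggl(\sum_{e\in E(Q)}r(e)+(k-2)\sum_{v\in V(Q)}\bigl(s-\bar r(v)\bigr)\Biggr)\ge0.$$
The sum of $g$ over the cliques of $K$ through an edge $xy$ is
\begin{multline*}
r(xy)+(k-2)\bigl(\bar r(x)+\bar r(y)\bigr)+\binom{k-2}{2}\mu\\
+(k-2)\bigl(ks-\bar r(x)-\bar r(y)-(k-2)\mu\bigr),
\end{multline*}
which is $r(xy)$ plus a constant independent of $xy$. If $Q$ is missing from $G$, then $r$ vanishes on one of its edges, so $g(Q)\le bsn^{2-k}$. The missing cliques through an edge of $G$ therefore carry total weight in $[0,s]$. As in (\ref{new-load}), adding $g$ to $f$ on the cliques of $G$ gives spread at most $s$. It also increases the total weight, since $g$ is positive on any clique containing an edge with shortfall $s$. Rescaling contradicts the choice of $f$. So $s=0$, and $f/M$ is a fractional $K_k$-decomposition.
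\end{proof}

For example, $\tau_F(4)\le 64/65$, where \cite{BD} has $445/448$. For very large $k$, Montgomery's bound $\tau_F(k)\le1-10^{-6}k^{-3}$ from \cite{Mont} is stronger than Theorem~\ref{cliques}.

\section{Discussion}
\label{sec-discuss}

Bowditch and Dukes observed that a fractional $K_3$-decomposition of the tensor product $H\times K_3$ yields one of $H$, by averaging over the six lifts of each triangle. If $H$ has $n$ vertices and $\delta(H)\ge0.9n$, then $H\times K_3$ satisfies Corollary~\ref{degree}(a). So Sections~\ref{sec-sys} and~\ref{sec-pf} also reprove Dross's theorem, with the same constant.

The factor $5$ in our proof arises as $2+3$: two edge terms and three vertex terms of (\ref{g-def}). If $\bar r$ were constant, the vertex terms could be dropped. The argument would then tolerate $n/2$ missing triangles on each edge, which corresponds to the conjectured value $\tau_F(3)=3/4$. We do not know how to arrange this, and it would be interesting to find an extremal choice of $f$ which controls $\bar r$ as well as $r$.

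\end{document}
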